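\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathcal{R}}
\DeclareMathOperator{\Tr}{Tr}

\title{The enumeration of non-separable maps on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A map is non-separable if its underlying graph has no cut vertex. On the sphere, these maps were counted by Tutte (1963) and by Brown and Tutte (1964). We prove that their generating function by edges and vertices is algebraic on every closed surface. On an orientable surface it is a rational function of the two parameters of Brown and Tutte. On a non-orientable surface one square root, independent of the surface, has to be adjoined. The proof gives a recursion computing all these series. We also give an explicit formula for the torus.
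\end{abstract}

\section{Background and main results}

A \emph{map} is a cellular embedding of a connected graph in a closed surface, up to homeomorphism. It is \emph{rooted} by the choice of an oriented corner. A map with at least one edge is \emph{non-separable}, or $2$-connected, if its edges cannot be divided into two non-empty sets that share only one vertex. Equivalently, its graph, seen as a topological space, stays connected when any one vertex is removed. For a closed surface $S$, we denote by $B_S(t,y)$ the generating function of rooted non-separable maps on $S$, where $t$ marks edges and $y$ marks vertices.

The planar case is classical. Tutte \cite{Tut63} proved that there are $\frac{2(3n-3)!}{n!(2n-1)!}$ such maps with $n$ edges. The refinement by vertices, due to Brown and Tutte \cite{BT64}, is expressed through the series $\alpha,\beta\in t\,\Q[y][[t]]$ defined by
\[ ty=\alpha(1-\beta)^2,\qquad t=\beta(1-\alpha)^2 . \]
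Brown \cite{Bro66} took up the problem for other surfaces and treated the projective plane. For maps without any connectivity constraint, the picture is complete: the generating function is algebraic on each surface, and rational in the planar parameters when the surface is orientable. This is the work of Bender and Canfield \cite{BC86,BC91} and of Arqu\`es and Giorgetti \cite{AG99,AG00}.

On the sphere, one passes from all maps to non-separable ones by a substitution, because each block sits in a single corner of its neighbour. In positive genus this fails. Blocks may be interleaved around a cut vertex, the genus is not additive over blocks, and already on the torus a map may have arbitrarily many blocks that wind around a handle. Substitution then counts only a larger class, in which one forbids the cut vertices that can be detected by a separating curve. Walsh and Lehman \cite{WL75} studied this topological notion. The distinction disappears asymptotically, which is enough for the estimates of Bender and Wormald \cite{BW88} and for the asymptotic enumeration of graphs of fixed genus \cite{CFGMN11}. To our knowledge, the exact enumeration of non-separable maps on an arbitrary surface has remained open, and so has the algebraicity of $B_S$. We solve this problem.

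\begin{thm}\label{thm:main}
Let $\Delta=(1-\alpha)(1-\beta)(1-\alpha-\beta-3\alpha\beta)$. For every closed surface $S$, we have $B_S\in\Q(\alpha,\beta,\sqrt\Delta)$. If $S$ is orientable, then $B_S\in\Q(\alpha,\beta)$.
\end{thm}

The proof is effective. For the torus, Theorem~\ref{thm:torus} gives an explicit expression, whose expansion at $y=1$ starts with $t^3+9t^4+75t^5+600t^6$.

We contract the root edge. As in the parallel decomposition of planar maps (see for instance \cite{FPR17}), this creates no cut vertex other than the root. To reverse a contraction, we have to discard the parts of the map that would hang from the new vertex. We show that adding these parts is a linear operator whose expansion in the genus is finite at each order, and we invert it. This step is related to vertex renormalization in cluster expansions \cite{Wor74} and to subordination in free probability \cite{Bia98}. It leads to equations of the kind satisfied by stuffed maps \cite{Bor14}, but with coefficients that depend on the unknowns. We solve them by the kernel method, as in \cite{BC86}.

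\section{From non-separable maps to admissible diagrams}\label{sec:diag}

We fix $\eta\in\{0,1\}$. The case $\eta=0$ deals with orientable surfaces, and the case $\eta=1$ with all surfaces. We write $\R=\Q[y][[t]]$.

A \emph{diagram} is a ribbon graph, not necessarily connected, with some labeled vertices of degree one called \emph{legs}. The two sides of each leg are ordered. The other vertices are \emph{internal}. For $\eta=0$ the ribbon graph is oriented, compatibly with its legs. For $\eta=1$ edges may be twisted, and diagrams are taken up to flips of internal vertices. A diagram $\Gamma$ is \emph{admissible} if every component of its graph contains a leg, and if the same is true of the topological space $\Gamma\setminus\{v\}$ for every internal vertex $v$.

We use the usual Feynman rules of matrix models \cite{BIPZ78}. Let $M$ be an $N\times N$ matrix of indeterminates, symmetric if $\eta=1$. Given a monomial $M_{i_1j_1}\cdots M_{i_kj_k}$ and a diagram with $k$ legs, we write $i_l$ and $j_l$ on the two sides of the $l^{\rm th}$ leg. The boundary of the ribbon graph consists of closed curves and of arcs joining sides of legs. The weight of the diagram is
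\[ (t/N)^{\#\text{edges}}\,(yN)^{\#\text{internal vertices}}\,N^{\#\text{closed curves}} \]
if each arc has the same index at both ends, and $0$ otherwise. We define $\E[M_{i_1j_1}\cdots M_{i_kj_k}]$ as the total weight of \emph{admissible} diagrams. This series is divisible by $t^{\lceil k/2\rceil}$, so $\E$ extends linearly to power series in $M$. It is invariant under conjugation of $M$ by unitary matrices if $\eta=0$, and by orthogonal matrices if $\eta=1$.

A factor $\Tr M^k$ glues $k$ legs into a \emph{root vertex}. Thus $\E$ of a product of traces counts possibly disconnected maps with one root vertex per trace. By Euler's formula, a component with Euler characteristic $\chi$ and $n$ root vertices receives the factor $N^{\chi-n}$. Admissibility can be checked component by component.

Let $G(x)=(x-M)^{-1}=\sum_{k\ge0}M^kx^{-k-1}$. We define $w(x)=1/x+O(t)$ as the coefficient of $N$ in $\E[\Tr G(x)]$, and we put
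\[ \xi(x)=\Tr G(x)-Nw(x). \]
The series in $t$ that we meet have Laurent polynomials in $x$ as coefficients, so we may substitute any element of $1+t\R$ for $x$. Let $\omega\in1+t\R$ be the unique solution of $w(\omega)=1$, and let
\[ G_i=G^{(i)}(\omega),\qquad u_i=\xi^{(i)}(\omega)\qquad(i\ge0). \]
An \emph{observable} is a polynomial $\Phi$ in the $u_i$ and in some $\xi(x_1),\xi(x_2),\dots$. Subtracting $Nw$ removes the planar components with a single root vertex, which are the only components carrying a positive power of $N$. Hence
\[ \E[\Phi]=\sum_{k\ge0}N^{-k}\,\E_k[\Phi]. \]
When $\Phi$ is a monomial in the $u_i$, we call $\E_k[\Phi]\in\R$ a \emph{moment of order $k$}. Finally, $\Lambda\subset\R$ denotes the $\Q$-algebra generated by the derivatives $w^{(i)}(\omega)$ and by the inverse of $w'(\omega)=-1+O(t)$.

\section{Recursive decompositions}

\subsection{Decomposition of admissible diagrams}

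We need a second functional. Let $A$ be another matrix of indeterminates of the same kind as $M$. For a monomial in the entries of $M$ and $A$, we call \emph{old} the legs that come from $M$, and \emph{new} those that come from $A$. We define $\F$ in the same way as $\E$, but summing only over admissible diagrams in which every component contains an old leg.

\begin{prop}\label{prop:contract}
Let $\partial_{ij}$ be the derivative in $M_{ij}$, with all entries treated as independent. For every power series $f$, we have
\begin{equation}\label{eq:contract}
\E[M_{ij}f(M)]=\frac tN\,\E[(\partial_{ji}+\eta\,\partial_{ij})f(M)]+ty\,\F\big[\big((1-A)^{-1}\big)_{ij}\,f(M)\big].
\end{equation}
\end{prop}
\begin{proof}
Let $\ell$ be the leg given by $M_{ij}$ in an admissible diagram $\Gamma$. If $\ell$ is joined to another leg, we delete this component and obtain the first term.

Otherwise $\ell$ is joined to an internal vertex $v$, which we orient so that this edge is untwisted. We delete $\ell$, its edge and $v$, and we turn the other half-edges of $v$ into a sequence of new legs. Let $\Gamma'$ be the result. Its components are those of $\Gamma\setminus\{v\}$ that avoid $\ell$. The condition at $v$ therefore says exactly that each of them contains an old leg. For another internal vertex $v'$, the components without legs are the same in $\Gamma\setminus\{v'\}$ and in $\Gamma'\setminus\{v'\}$, because $v$ is adjacent to $\ell$. We thus have a bijection onto the diagrams counted by $\F$. The deleted edge and vertex have total weight $ty$.
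\end{proof}

A diagram counted by $\F[\Tr(M(1-A)^{-1})]$ has one old leg, so it is connected. When its legs are glued, connectedness says that the root vertex is not a cut vertex, and admissibility says that no other vertex is. Taking $f=M_{ji}$ in \eqref{eq:contract} and summing over $i,j$, we get
\begin{equation}\label{eq:B}
\E[\Tr M^2]=t(N+\eta)+t\sum_S N^{\chi(S)-1}B_S,
\end{equation}
where $S$ runs over orientable surfaces if $\eta=0$ and over all surfaces if $\eta=1$.

We write $\E_X$ for the functional $\E$ acting on a third matrix $X$.

\begin{prop}\label{prop:conv}
For every power series $f$ in two matrices, $\E[f(M,M)]=\F\big[\E_X[f(M,A+X)]\big]$.
\end{prop}
\begin{proof}
An admissible diagram with old and new legs splits uniquely into the union of its components that contain an old leg, which is counted by $\F$, and the rest. The rest is an arbitrary admissible diagram on a subset of the new legs. Expanding $A+X$ sums over this subset.
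\end{proof}

\subsection{Elimination of the new legs}

To close \eqref{eq:contract}, we invert the operator $T:\Psi(M)\mapsto\E_X[\Psi(A+X)]$. We first recall a fact from Weingarten calculus.

\begin{lem}[Collins and \'Sniady \cite{CS06}]\label{lem:wg}
Let $U$ be Haar distributed in the unitary or the orthogonal group of size $N$. The mean of a product of $m$ entries of $U$ and $m$ entries of $\overline U$ is a sum over pairs consisting of a pairing of the row indices and a pairing of the column indices. In the unitary case, these pairings match entries of $U$ with entries of $\overline U$. Each term is the product of the corresponding Kronecker symbols and of a coefficient which, for large $N$, is an element of $\Q(N)$ of order $O(N^{-m})$.
\end{lem}

Let $D=A(1-A)^{-1}$ and $d_i=\Tr D^i$ for $i\ge1$, so that $(1-A)^{-1}=1+D$. Treating $G_i,u_i,D,d_i$ as formal symbols, we consider the $\R$-modules
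\[ \mathcal P=\bigoplus_{i\ge0}\R[u_0,u_1,\dots]\,G_i,\qquad \mathcal Q=(1+D)\,\R[D,d_1,d_2,\dots]. \]

\begin{prop}\label{prop:T}
On $\mathcal P$, the operator $T$ has an expansion $\sum_{j\ge0}N^{-j}T_j$, valid in each degree in $A$, where the $T_j:\mathcal P\to\mathcal Q$ are $\R$-linear. The coefficients of $T_j$ are $\Lambda$-linear combinations of moments of order at most $j$. The map $T_0$ is bijective, and the coefficients of its inverse are polynomials over $\Lambda$ in moments of order $0$.
\end{prop}
\begin{proof}
We put
\[ Z_z=(z-X)^{-1}-w(z),\qquad Q_z=(1-w(z)A)^{-1},\qquad D_z=AQ_z . \]
We expand $(z-X-A)^{-1}$ in powers of $A$, and replace each factor $(z-X)^{-1}$ by $w(z)+Z_z$. This gives
\begin{equation}\label{eq:res}
(z-X-A)^{-1}=w(z)Q_z+\sum_{m\ge1}Q_zZ_z(D_zZ_z)^{m-1}Q_z .
\end{equation}
We also have $z-X-A=(1-w(z)A)(1-D_zZ_z)(z-X)$. The logarithmic derivative of the determinant gives
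\begin{equation}\label{eq:tr}
\xi(z)\big|_{M=A+X}=\Tr Z_z-w'(z)\Tr D_z-\frac{\partial}{\partial z}\sum_{m\ge1}\frac1m\Tr(D_zZ_z)^m .
\end{equation}
We note that $\partial_zD_z=w'(z)D_z^2$ and $\partial_zQ_z=w'(z)D_zQ_z$. At $z=\omega$, the derivatives of all orders of $D_z$ thus lie in $D\Lambda[D]$, and those of $Q_z$ lie in $(1+D)\Lambda[D]$. We call the derivatives of all orders of $Z_z$ at $\omega$ the \emph{centered factors}.

We substitute \eqref{eq:res} and \eqref{eq:tr} into a monomial of $\mathcal P$ and expand. Consider a term with $m$ centered factors, not counting those in the traces $\Tr Z_\omega^{(i)}=u_i(X)$. By invariance, we may replace $X$ by $UXU^{-1}$ and average over $U$. By Lemma~\ref{lem:wg}, the term becomes a finite sum of products of three things:
\begin{itemize}
\item a coefficient of order $O(N^{-m})$;
\item an element of $\mathcal Q$, since each closed index loop on the side of $A$ meets a positive power of $D$, and the open index line gives a power of $D$;
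\item a product of traces, among which the $m$ centered factors are distributed, and of factors $u_i(X)$.
\end{itemize}
Transposition plays no role for $\eta=1$, as the matrices on each side are symmetric and commute.

A product of centered factors is a polynomial over $\Lambda$ in $(\omega-X)^{-1}$. Its trace is therefore $N\lambda$ plus a linear form in the $u_i(X)$, with $\lambda\in\Lambda$, and $\lambda=0$ if there is only one factor. Suppose that we take the first summand in $p$ traces and the second summand in the other $q$ traces. Then
\begin{equation}\label{eq:count}
2p+q\le m,\quad\text{and the term is }O(N^{p-m})\text{ times $\E$ of a monomial in the }u_i .
\end{equation}
Since $m-p\ge m/2$, only finitely many terms contribute to each $T_j$, and they have the stated form.

The map $T_0$ comes from the terms with $m=0$. For a polynomial $\Phi$ in the $u_i$, we have
\[ T_0(\Phi\, G_i)=g_i\cdot\E_0[\Phi(u_0+\lambda_0,u_1+\lambda_1,\dots)], \]
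where $g_i$ and $\lambda_i$ are the $i^{\rm th}$ derivatives at $\omega$ of $w(z)Q_z$ and of $-w'(z)\Tr D_z$. The polynomial $g_i$ has degree $i+1$ in $D$ and leading coefficient $i!\,w'(\omega)^i$, so the $g_i$ form a basis of $(1+D)\Lambda[D]$. The form $\lambda_i$ is a linear combination of $d_1,\dots,d_{i+1}$, with last coefficient $-i!\,w'(\omega)^{i+1}$. Finally, $\Phi\mapsto\E_0[\Phi(u+\cdot)]$ is the identity plus a map that lowers the degree. The claims on $T_0$ follow.
\end{proof}

There is therefore a unique series $\Psi=\sum_{k\ge0}N^{-k}\Psi_k$ with $\Psi_k\in\mathcal P$ such that $T\Psi=1+D$. It is given by
\begin{equation}\label{eq:Psi}
\Psi_0=G_0,\qquad \Psi_{k+1}=-T_0^{-1}\sum_{j=1}^{k+1}T_j\Psi_{k+1-j}.
\end{equation}
Its coefficients involve the moments that we want to compute. We now control this dependence.

\begin{prop}\label{prop:Psi}
There are $\gamma,\gamma_0,\gamma_1,\ldots\in\Lambda$ with the following properties. The element $\Psi_1-\gamma u_0G_1-\gamma_0\E_0[u_0]G_1$ is a $\Lambda$-linear combination of the $G_i$. For $k\ge1$, the coefficients of $\Psi_{k+1}-\gamma_k\E_k[u_0]G_1$ are polynomials over $\Lambda$ in moments of order less than $k$.
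\end{prop}
\begin{proof}
In \eqref{eq:count}, we have $m-p=1$ only for $(m,p,q)=(1,0,1)$ and $(2,1,0)$. In $TG_0$, the first case contributes $N^{-1}\E[u_0](1+D)^2$. The second involves no $u_i$, and has one factor $D$ between its two centered factors. Hence
\[ T_1G_0\in\big(\E_0[u_0]+\Lambda d_1+\Lambda D\big)(1+D)^2 . \]
We also have $T_0G_1=w'(\omega)(1+D)^2$ and $T_0(u_0G_1)=(\E_0[u_0]-w'(\omega)d_1)\,T_0G_1$. This gives the first claim.

For $k\ge1$ we use \eqref{eq:Psi} and induction. The summands with $j<k$ only involve moments of order less than $k$. In $T_k\Psi_1$, a moment of order $k$ can only come from a term with $m=0$, and we get $\gamma\,\E_k[u_0]\,T_0G_1$. In $T_{k+1}G_0$ there is no moment of order $k+1$, and the only term with a moment of order $k$ is $\E_k[u_0](1+D)^2$. The map $T_0^{-1}$ sends both terms into $\Lambda\,\E_k[u_0]G_1$.
\end{proof}

We can now write a closed equation. For an observable $\Phi$, we denote by $\nabla\Phi$ the matrix with entries $\partial_{ji}\Phi$. It is determined by the Leibniz rule and by $\nabla\xi(z)=G(z)^2$.

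\begin{prop}\label{prop:loop}
For every observable $\Phi$, writing $G=G(x)$, we have
\begin{equation}\label{eq:loop}
\begin{split}
\E[(x\Tr G-N)\Phi]={}&\frac tN\,\E\Big[\big((\Tr G)^2+\eta\Tr G^2\big)\Phi+(1+\eta)\Tr(G\nabla\Phi)\Big]\\
&+ty\sum_{j\ge0}N^{-j}\,\E[\Tr(G\Psi_j)\Phi].
\end{split}
\end{equation}
\end{prop}
\begin{proof}
For $\Theta\in\mathcal Q$, let $\langle\Theta\rangle=\F[\Tr(G\Theta)\Phi]$. We take $f=G(x)_{ji}\Phi$ in \eqref{eq:contract} and sum over $i,j$. This gives \eqref{eq:loop} with $ty\langle1+D\rangle$ as its last term.

We claim that $\langle\Theta\rangle$ has degree at most $1+\deg\Phi$ in $N$, whatever $\Theta$ is. Indeed, a root vertex coming from some $d_i$ has a new leg, so it is connected to an old leg. Each component of the glued map thus contains a root vertex coming from $\Phi$ or from the trace containing $G$, and it contributes a factor of at most $N$.

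By Proposition~\ref{prop:conv}, we have $\E[\Tr(G\Psi_j)\Phi]=\sum_iN^{-i}\langle T_i\Psi_j\rangle$. Here the coefficient of a given power of $t$ involves only a bounded degree in $A$. It is thus an identity between rational functions of $N$, valid for large $N$ and expanded at infinity. Thanks to the uniform bound, we may multiply by $N^{-j}$ and sum over $j$, which gives $\langle1+D\rangle$.
\end{proof}

\section{Solution}

Let $K=\Q(\alpha,\beta)$, and let
\[ \sigma(x)=\sqrt{(x-\alpha(1-\beta))^2-4\beta(1-\alpha)(1-\alpha\beta)}=x+O(t),\qquad \zeta=1+\beta-2\alpha\beta . \]
We have $\sigma(\zeta)=\sqrt\Delta$. We also define the \emph{kernel}
\[ \kappa(x)=x+\frac{ty}{x-\omega}-2t\,w(x). \]

\subsection{The sphere}

\begin{prop}\label{prop:planar}
We have $\omega=1+\alpha+\beta-3\alpha\beta$, $\sigma(\omega)=1-\beta$ and $\kappa(x)=\dfrac{x-\zeta}{x-\omega}\,\sigma(x)$. In particular, $\Lambda\subset K$.
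\end{prop}
\begin{proof}
The coefficient of $N$ in \eqref{eq:loop} for $\Phi=1$, together with the definition of $\omega$, gives
\begin{equation}\label{eq:planar}
xw(x)=1+tw(x)^2+ty\,\frac{w(x)-w(\omega)}{\omega-x},\qquad w(\omega)=1 .
\end{equation}
This system determines $w\in\Q[y,x^{\pm1}][[t]]$ and $\omega\in1+t\R$ order by order in $t$. It is thus enough to check that the stated values solve it.

With these values we have $\omega-\zeta=\alpha(1-\beta)$ and $\sigma(\omega+\varepsilon)^2=\varepsilon^2+2\zeta\varepsilon+(1-\beta)^2$. The series $x(x-\omega)+ty-(x-\zeta)\sigma(x)$ therefore vanishes at $x=\omega$, and it also vanishes at $t=0$. Hence the stated $\kappa$ defines an element $w$ of $\Q[y,x^{\pm1}][[t]]$. Comparing the coefficients of the powers of $\varepsilon=x-\omega$, we find
\[ (x-\zeta)^2\sigma(x)^2=\big(x(x-\omega)+ty\big)^2-4t(x-\omega)^2-4t^2y(x-\omega). \]
This is equivalent to $(x-\omega)(tw^2-xw+1)=ty(w-1)$. Setting $x=\omega$ gives $w(\omega)=1$, and \eqref{eq:planar} follows.
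\end{proof}

\subsection{Arbitrary surfaces}

For $L=K$ or $L=K(\sqrt\Delta)$, we say that a series in $x_1,\dots,x_n$ is \emph{defined over $L$} if it lies in the field $L(x_1,\sigma(x_1),\dots,x_n,\sigma(x_n))$. This property is preserved by differentiation. It is also preserved when we set $x_1=x_2$, set $x_1=\omega$, or extract a coefficient in $1/x_1$. Indeed, the Laurent expansions of $\sigma(x_1)$ at $x_2$, $\omega$ and $\infty$ have their coefficients in the required fields. For the same reason, it is preserved by setting $x_1=\zeta$ if $\sqrt\Delta\in L$.

We substitute $\Tr G=Nw+\xi$ in \eqref{eq:loop}, and use \eqref{eq:planar} together with
\begin{equation}\label{eq:resolvent}
G(x)G(z)=\frac{G(x)-G(z)}{z-x}.
\end{equation}
We obtain
\begin{equation}\label{eq:main}
\begin{split}
\kappa(x)\,\E[\xi(x)\Phi]={}&\frac{ty}{x-\omega}\,\E[u_0\Phi]+\frac tN\,\E\big[(\xi(x)^2-\eta\,\xi'(x))\Phi\big]-\eta\,t\,w'(x)\,\E[\Phi]\\
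&+(1+\eta)\frac tN\,\E[\Tr(G(x)\nabla\Phi)]+ty\sum_{j\ge1}N^{-j}\,\E[\Tr(G(x)\Psi_j)\Phi].
\end{split}
\end{equation}

\begin{prop}\label{prop:alg}
For all $k\ge0$ and $n\ge1$, the series $\E_k[\xi(x_1)\cdots\xi(x_n)]$ is defined over $K(\sqrt\Delta)$.
\end{prop}
\begin{proof}
Let $L=K(\sqrt\Delta)$. We use induction on $(k,n)$ in lexicographic order. We put $\Phi=\xi(x_2)\cdots\xi(x_n)$ and $f(x)=\E_k[\xi(x)\Phi]$, and we extract the coefficient of $N^{-k}$ in \eqref{eq:main}. The first term on the right gives $tyf(\omega)/(x-\omega)$. By \eqref{eq:resolvent}, the next three terms only involve $\E_{k-1}$, or $\E_k$ of products of fewer than $n$ factors. They are defined over $L$ by induction.

For the last term, \eqref{eq:resolvent} shows that $\Tr(G(x)G_i)$ is the sum of $Nh_i(x)$ and of a linear form in $\xi(x),u_0,\dots,u_i$ with coefficients in $K(x)$, where
\[ h_i(x)=\frac{\partial^i}{\partial z^i}\,\frac{w(x)-w(z)}{z-x}\bigg|_{z=\omega}\in\Q[y,1/x][[t]] . \]
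Only $j\le k+1$ contributes. By Proposition~\ref{prop:Psi}, the induction hypothesis covers everything except for two contributions. The term $\gamma u_0G_1$ of $\Psi_1$ gives $ty\gamma h_1(x)f(\omega)$. If $n=1$, the term $\gamma_k\E_k[u_0]G_1$ of $\Psi_{k+1}$ gives $ty\gamma_kh_1(x)f(\omega)$. Therefore
\begin{equation}\label{eq:kernel}
\kappa(x)f(x)=c(x)f(\omega)+\rho(x),\qquad c(x)=\frac{ty}{x-\omega}+ty\,\tilde\gamma\,h_1(x),
\end{equation}
where $\tilde\gamma\in\Lambda$ and $\rho$ is defined over $L$.

We set $x=\zeta$, which cancels the kernel. We have $c(\zeta)=-(1-\beta)+O(t)\ne0$. Hence $f(\omega)=-\rho(\zeta)/c(\zeta)$ is defined over $L$, and so is $f(x)$ by \eqref{eq:kernel}.
\end{proof}

\subsection{Orientable surfaces}

We now take $\eta=0$. The square root $\sqrt\Delta$ entered the proof above only through the substitution $x=\zeta$. We remove it by a parity property, which is a version of the linear loop equation of topological recursion (see \cite{Eyn16}).

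We call a series \emph{even in $x$} if it is a rational function of $x$, with coefficients in the fraction field of the series in the other variables. We call it \emph{odd in $x$} if it is $\sigma(x)$ times an even series. Since $\sigma(x)$ is not even, a decomposition into even and odd parts is unique. These notions apply to series in $1/N$ coefficient by coefficient.

The matrices $\nabla\Phi$ and $\Psi_j$ are rational functions of $M$ whose coefficients are observables. Let $\nabla_x\Phi$ and $\Psi_j(x)$ be the same rational functions evaluated at the scalar $x$, with their coefficients unchanged. We define
\[ Y_x\Phi=\frac12\Big(\nabla_x\Phi+y\sum_{j\ge1}N^{1-j}\,\Psi_j(x)\,\Phi\Big). \]
If $\Phi$ does not involve $x$, then $\E[Y_x\Phi]$ is even in $x$, with poles only at $\omega$ and at the variables of $\Phi$.

\begin{lem}\label{lem:odd}
For every observable $\Phi$ not involving $x$, the series $\E[\xi(x)\Phi+Y_x\Phi]$ is odd in $x$.
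\end{lem}
\begin{proof}
By \eqref{eq:resolvent} and its derivatives in $z$, the difference $\Tr(G(x)G(z)^i)-(z-x)^{-i}\Tr G(x)$ is rational in $x$, with coefficients that do not involve $x$. Moreover $2tw+\kappa$ is even. We can thus rewrite \eqref{eq:main} as
\begin{equation}\label{eq:par}
\kappa(x)\,\E[\xi(x)\Phi+Y_x\Phi]=\frac tN\,J(x,x)+(\text{even in }x),
\end{equation}
where $J(x,z)=\E[\xi(x)\xi(z)\Phi+\xi(x)Y_z\Phi+\xi(z)Y_x\Phi]$ is symmetric in $x$ and $z$.

Suppose that the lemma holds modulo $N^{-k}$ for all observables, which is trivial for $k=0$. We apply it to $\xi(z)\Phi+Y_z\Phi$. It shows that
\[ J(x,z)+\frac{\E[\Phi]}{2(x-z)^2}+\E[Y_xY_z\Phi] \]
is odd in $x$ modulo $N^{-k}$. The last two terms are rational in both $x$ and $z$. By Proposition~\ref{prop:alg}, we can write $J=J_0+J_1\sigma(x)+J_2\sigma(z)+J_3\sigma(x)\sigma(z)$ with each $J_i$ rational in $x$ and $z$. Modulo $N^{-k}$, we deduce that $J_2=0$, and then $J_1=0$ by symmetry. Hence $J(x,x)$ is even modulo $N^{-k}$. As $\kappa$ is odd, \eqref{eq:par} gives the lemma modulo $N^{-k-1}$.
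\end{proof}

\begin{prop}\label{prop:rat}
For $\eta=0$, all the series $\E_k[\xi(x_1)\cdots\xi(x_n)]$ are defined over $K$.
\end{prop}
\begin{proof}
We repeat the proof of Proposition~\ref{prop:alg} with $L=K$. We only need to show that $c(\zeta)$ and $\rho(\zeta)$ are defined over $K$.

Say that a series is \emph{tame} if its odd part is $\kappa(x)r(x)$, with $r$ even and without pole at $\zeta$. If a tame series is defined over $K$ and regular at $\zeta$, then its value at $\zeta$ is that of its even part, which is defined over $K$. The series $w$ is tame, hence so are $h_1$ and $c$. By Lemma~\ref{lem:odd}, the even part of $f$ is a coefficient of $-\E[Y_x\Phi]$, so $\kappa f$ is tame. By \eqref{eq:kernel}, $\rho$ is tame as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The series $\E[\Tr M^2]$ is the coefficient of $x^{-3}$ in $Nw(x)+\E[\xi(x)]$. For $\eta=0$, Equation~\eqref{eq:B} and Propositions~\ref{prop:planar} and~\ref{prop:rat} show that $B_S\in K$ for every orientable $S$. For $\eta=1$, Proposition~\ref{prop:alg} shows that the sum of the $B_S$ over the surfaces with a given Euler characteristic lies in $K(\sqrt\Delta)$. At most one of these surfaces is non-orientable, so we conclude by subtraction.
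\end{proof}

\section{The torus}

On the torus we can describe the possible cut vertices directly, which is shorter than running the recursion. Let $H(s)$ be the generating function of rooted non-separable planar maps, where the root vertex has weight $s^{\deg-1}$ instead of $y$. Removing the block of the root edge from a map counted by $w$ gives $xw=1+wH(w)$. Thus $H(1)=\omega-1$, and by \eqref{eq:planar} the series $z=1/s+H(s)$ satisfies
\[ (z-\omega)(ts^2-zs+1)=ty(s-1). \]
Implicit differentiation then gives $P_k=H^{(k-1)}(1)/(k-1)!$ as an element of $K$. For instance,
\[ P_2=\frac{\beta(1-\alpha-\beta)}{1-\beta-\alpha\beta}. \]
The series $P_k$ counts the same maps with $k-1$ further marked corners at the root vertex. From the definition of $\alpha$ and $\beta$ we get $\omega-2t\,\partial_t\omega=(1-\alpha)(1-\beta)$. The maps with one marked corner away from the root vertex are therefore counted by
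\[ C=(2t\,\partial_t-1)H(1)-P_2=1-(1-\alpha)(1-\beta)-P_2 . \]

\begin{thm}\label{thm:torus}
Let $a=P_2/(1-P_2)$. The generating function of rooted non-separable maps on the torus is
\[ \frac{\alpha\beta(1-\alpha\beta)}{(1-\alpha-\beta-3\alpha\beta)^2}-2t\,\partial_t\Sigma, \]
where
\[ \Sigma=\frac12\log\frac{(1-C)(1-P_2)}{1-C-P_2}-\frac{(1+P_4)a^2}4-\frac{a^3}3-\frac{(P_3^2+2P_3)(3a^2+2a^3)}6+\frac{P_3^2}6 . \]
\end{thm}
\begin{proof}
We count unrooted maps on the oriented torus, each weighted by the inverse of its number of automorphisms. Rooting is then the operator $2t\,\partial_t$. A \emph{cut curve} is a simple closed curve that meets the map in a single point, which is a vertex. A map is \emph{reduced} if no cut curve bounds a disc containing an edge. Non-separable toroidal maps are reduced.

Every toroidal map arises in a unique way from a reduced one by inserting a rooted planar map in each corner (see \cite{WL75}). As in the planar case \cite{Tut63}, this is the substitution $t=\tau\omega^2$, where $\tau$ marks the edges of general maps. Arqu\`es \cite{Arq87} proved that rooted toroidal maps are counted by
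\[ \frac{pq(1-p-q)}{\big((1-2p-2q)^2-4pq\big)^2},\qquad\text{where } \tau y=p(1-p-2q),\quad \tau=q(1-2p-q). \]
The substitution gives $p=\alpha(1-\beta)/\omega$ and $q=\beta(1-\alpha)/\omega$. We multiply by $\partial\log\tau/\partial\log t=(1-\alpha)(1-\beta)/\omega$, and find that the first term in the statement counts rooted reduced maps. It remains to show that $\Sigma$ counts the separable reduced maps.

\emph{Necklaces.} In a reduced map, a cut curve joining two distinct corners is non-contractible. We call it a \emph{noose}. Two homotopic nooses can be drawn without crossing. Indeed, they need to cross at most once at a vertex and once in a face, the number of crossings is even, and two crossings would create a disc that is bounded by a cut curve and contains an edge.

We cut along all the nooses of one oriented homotopy class, and cap the resulting annuli. This gives a cyclic sequence of planar maps, each with two marked corners. These corners are distinct because the map is reduced. Each piece is non-separable, since otherwise it would contain a further noose or a forbidden disc. We call a piece a \emph{ring} if its marked corners are at the same vertex. Not all pieces are rings, as some cycle of the map crosses the nooses.

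Conversely, any such sequence glues to a toroidal map. This map is reduced. Indeed, in the infinite cyclic cover, the only finite parts that a vertex can cut off are unions of rings, and a ring contains a non-contractible cycle because its marked corners lie in different faces. A map with a ring is separable. After forgetting the orientation of the class, we see that the logarithmic term of $\Sigma$ counts separable reduced maps with multiplicity $r$, where $r$ is the number of homotopy classes that carry a ring.

\emph{Bouquets.} We claim that a separable reduced map with $r\ne1$ has a cut vertex $v$ such that all cycles avoiding $v$ are contractible. If $r\ge2$, two rings of different classes must meet, which they can only do at a common attaching vertex $v$. A cycle avoiding $v$ then misses two non-homotopic nooses. If $r=0$, let $v$ be any cut vertex. Some face has two corners at $v$, which gives a noose. Its necklace has a single piece, since a longer necklace without rings is non-separable. Each component of the graph minus $v$ then contains, together with $v$, a cycle crossing the noose once. A cycle avoiding $v$ misses the noose and one of these cycles. In both cases it is contractible.

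In such a map, each component of the graph minus $v$ is attached to $v$ by $k\ge2$ groups of consecutive homotopic edges. We enclose it in a $k$-gon whose corners are all at $v$, and we call this polygon \emph{full}. Its possible contents are counted by $P_k$, and in particular $v$ is the only cut vertex. The rest of the torus consists of \emph{empty} polygons with at least two sides, and every side separates a full polygon from an empty one.

By Euler's formula, the sum of $k-2$ over all polygons is $2$. Collapsing the digons thus leaves either one square, with $4$ automorphisms, or two triangles, with $6$. Each edge of this scheme carries a sequence of rings, which must be non-empty when both sides of the edge are empty. These configurations are counted by
\[ \frac{P_4(1+a)^2+a^2}{4}+\frac{(P_3^2+2P_3)(1+a)^3+a^3}{6}, \]
where the exponent of $a$ is $r$. Among the terms with $r=0$, only $P_3^2/6$ corresponds to separable maps. We add this term to the logarithm, and we subtract $r-1$ times each term with $r\ge2$. The result is $\Sigma$.
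\end{proof}

At $y=1$, the numbers of rooted reduced maps with $2,\dots,6$ edges are $1,8,59,420,2940$. Among them, $1,7,50,345,2340$ are separable, which leaves $0,1,9,75,600$. Up to five edges, these values agree with a direct count of the rotation systems of non-separable graphs.

\section{Discussion}

By Theorem~\ref{thm:main}, the degree of $B_S$ over $\Q(t,y)$ is bounded independently of $S$. On each surface, the number of rooted non-separable maps with $n$ edges satisfies a linear recurrence with polynomial coefficients. Our recursion divides by $c(\zeta)$, and the formula for the torus involves denominators such as $1-C$ that do not occur for general maps. It would be interesting to describe the poles of $B_S$ for every surface, and to find a bijective explanation of its rationality.

The next family in Tutte's census is that of $3$-connected maps, which our method does not cover. Contraction still gives a decomposition, but the parts to discard are then attached to two vertices, and their number of interleavings is no longer bounded in terms of the genus. We expect the generating functions to be algebraic in this case too.

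\begin{thebibliography}{CFGMN11}
\bibitem[Arq87]{Arq87} D.~Arqu\`es. Relations fonctionnelles et d\'enombrement des cartes point\'ees sur le tore. \emph{J. Combin. Theory Ser. B} 43, 1987.
\bibitem[AG99]{AG99} D.~Arqu\`es and A.~Giorgetti. \'Enum\'eration des cartes point\'ees sur une surface orientable de genre quelconque en fonction des nombres de sommets et de faces. \emph{J. Combin. Theory Ser. B} 77, 1999.
\bibitem[AG00]{AG00} D.~Arqu\`es and A.~Giorgetti. Counting rooted maps on a surface. \emph{Theoret. Comput. Sci.} 234, 2000.
\bibitem[BC86]{BC86} E.~A. Bender and E.~R. Canfield. The asymptotic number of rooted maps on a surface. \emph{J. Combin. Theory Ser. A} 43, 1986.
\bibitem[BC91]{BC91} E.~A. Bender and E.~R. Canfield. The number of rooted maps on an orientable surface. \emph{J. Combin. Theory Ser. B} 53, 1991.
\bibitem[BW88]{BW88} E.~A. Bender and N.~C. Wormald. The asymptotic number of rooted nonseparable maps on a surface. \emph{J. Combin. Theory Ser. A} 49, 1988.
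\bibitem[Bia98]{Bia98} P.~Biane. Processes with free increments. \emph{Math. Z.} 227, 1998.
\bibitem[Bor14]{Bor14} G.~Borot. Formal multidimensional integrals, stuffed maps, and topological recursion. \emph{Ann. Inst. Henri Poincar\'e D} 1, 2014.
\bibitem[BIPZ78]{BIPZ78} E.~Br\'ezin, C.~Itzykson, G.~Parisi and J.-B. Zuber. Planar diagrams. \emph{Comm. Math. Phys.} 59, 1978.
\bibitem[Bro66]{Bro66} W.~G. Brown. On the enumeration of non-planar maps. \emph{Mem. Amer. Math. Soc.} 65, 1966.
\bibitem[BT64]{BT64} W.~G. Brown and W.~T. Tutte. On the enumeration of rooted non-separable planar maps. \emph{Canad. J. Math.} 16, 1964.
\bibitem[CFGMN11]{CFGMN11} G.~Chapuy, \'E.~Fusy, O.~Gim\'enez, B.~Mohar and M.~Noy. Asymptotic enumeration and limit laws for graphs of fixed genus. \emph{J. Combin. Theory Ser. A} 118, 2011.
\bibitem[C\'S06]{CS06} B.~Collins and P.~\'Sniady. Integration with respect to the Haar measure on unitary, orthogonal and symplectic group. \emph{Comm. Math. Phys.} 264, 2006.
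\bibitem[Eyn16]{Eyn16} B.~Eynard. \emph{Counting Surfaces}. Birkh\"auser, 2016.
\bibitem[FPR17]{FPR17} W.~Fang and L.-F. Pr\'eville-Ratelle. The enumeration of generalized Tamari intervals. \emph{European J. Combin.} 61, 2017.
\bibitem[Tut63]{Tut63} W.~T. Tutte. A census of planar maps. \emph{Canad. J. Math.} 15, 1963.
\bibitem[WL75]{WL75} T.~R.~S. Walsh and A.~B. Lehman. Counting rooted maps by genus III: Nonseparable maps. \emph{J. Combin. Theory Ser. B} 18, 1975.
\bibitem[Wor74]{Wor74} M.~Wortis. Linked cluster expansion. In \emph{Phase Transitions and Critical Phenomena}, vol.~3. Academic Press, 1974.
\end{thebibliography}

\end{document}
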